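\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lptr}{lptr}
\DeclareMathOperator{\rptr}{rptr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
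\DeclareMathOperator{\sign}{sign}
\newcommand{\lev}{\overleftarrow{\mathrm{ev}}}
\newcommand{\lcoev}{\overleftarrow{\mathrm{coev}}}
\newcommand{\rev}{\overrightarrow{\mathrm{ev}}}
\newcommand{\rcoev}{\overrightarrow{\mathrm{coev}}}

\begin{document}

\title[CGP and Hennings Invariants via the Integral Equation]{Comparing CGP and Renormalized Hennings Invariants via the Integral Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of De Renzi, Geer and Patureau-Mirand: at an odd root of unity, the CGP invariant of an unrolled quantum group, evaluated at the zero cohomology class, equals the renormalized Hennings invariant of the small quantum group. The proof rests on one identity, obtained by computing a modified trace in two ways. The same identity gives their other main theorem, the relative modularity of the category of weight modules. The order of the root of unity need not be prime to the determinant of the Cartan matrix.
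\end{abstract}

\maketitle

The purpose of this paper is to simplify the proofs of the two main theorems of \cite{DGP20}. A simple complex Lie algebra $\frakg$ and an odd root of unity determine two non-semisimple invariants of decorated closed 3-manifolds. The Costantino--Geer--Patureau (CGP) invariant \cite{CGP14,D17} labels a surgery link with Kirby colors, which are weighted sums of generic modules over the unrolled quantum group. The renormalized Hennings invariant \cite{DGP18} evaluates the link with the integral of the small quantum group. De Renzi, Geer and Patureau-Mirand proved that the category behind the first invariant is relative modular, and that the two invariants agree when the cohomology class is zero.

Their comparison is indirect. They classify transparent morphisms, study projective covers, and deduce a cutting property for Kirby-colored meridians. An injectivity result in the Hennings TQFT then shows that the two ways of labeling a solid torus are proportional, and the constant is found from the invariant of $S^2 \times S^1$. A second approach, due to Geer, Ha and Patureau-Mirand \cite{GHP22}, recovers CGP invariants from graded integrals. It also covers non-zero cohomology classes, which we do not consider. It goes through a topological completion of the unrolled quantum group, discrete Fourier transforms, a new graded Hennings invariant, and a modified integral. For relative modularity, a general criterion in terms of $S$-matrices and M\"uger centers was given in \cite{GPR21}.

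We compare the two surgery formulas directly. To compute the CGP invariant at the zero class, one slides an auxiliary generic strand over each surgery component. The component and the strand together have degree zero, so they carry a single element $x$ of the small quantum group. Closing the Kirby-colored component then gives an operator of the form $\lambda_g(x_{(1)})x_{(2)}$ on the auxiliary strand. This is the left-hand side of the equation defining an integral, and we show that it equals the scalar $\lambda(x)$. Hence the auxiliary strand drops out and the Hennings formula remains. We construct $\lambda$ from the modified trace of the unrolled quantum group, so there is no constant left to determine. The argument needs no TQFT, projective cover, completion, or explicit formula for integrals, modified dimensions or Hopf links.

Several ideas are borrowed. Pairing each surgery component with a generic strand is the starting point of \cite[Section~3.1]{DGP20}. Graded integrals are due to Virelizier \cite{V02}, and their relation to Kirby colors underlies \cite{GHP22}. Our Lemma~\ref{L:key} adapts to weight modules one direction of the correspondence between modified traces and integrals found by Beliakova, Blanchet and Gainutdinov \cite{BBG21}, and extended to Hopf group-coalgebras in \cite{H18,FG18}; we prove it in full. Our contribution is to show that this one computation can replace the constructions listed above. We take from the literature the definitions and the invariance of the two invariants, textbook facts on Hopf algebras, and the structural results on quantum groups stated in Subsections~\ref{S:small} and~\ref{S:unrolled} and in the appendix. No result of \cite{DGP20} or \cite{GHP22} is used.

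\section{Overview of the two constructions}

This section recalls the definitions in the form in which we will use them. Manifolds are oriented. Both invariants are multiplicative under disjoint union, so we also assume manifolds to be connected.

\subsection{Partial traces and m-traces}

All our ribbon categories consist of finite-dimensional modules over a complex Hopf algebra with a grouplike pivotal element $p$. We write $\Delta(x) = x_{(1)} \otimes x_{(2)}$. If $\{w_a\}$ is a basis of $W$ with dual basis $\{w^a\}$, the duality morphisms are
\begin{align*}
 \lev_W(\xi \otimes w) &= \xi(w), & \lcoev_W(1) &= \textstyle\sum_a w_a \otimes w^a, \\
 \rev_W(w \otimes \xi) &= \xi(pw), & \rcoev_W(1) &= \textstyle\sum_a w^a \otimes p^{-1}w_a.
\end{align*}
Closing the left or the right strand of a linear endomorphism of $V \otimes W$ gives the partial traces
\[
 \lptr_V(f \otimes f') = \tr_V(p^{-1}f)\, f', \qquad \rptr_W(f \otimes f') = \tr_W(pf')\, f.
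\]
We denote the twist by $\vartheta$, the double braiding by $Q_{V,W} := c_{W,V} \circ c_{V,W}$, and the Reshetikhin--Turaev functor \cite{T94} by $F$.

An \emph{m-trace} is a family of linear forms $\rmt_V$ on $\End(V)$, indexed by projective objects $V$, such that
\[
 \rmt_V(f' \circ f) = \rmt_{V'}(f \circ f'), \qquad \rmt_{V \otimes W}(f'') = \rmt_V(\rptr_W f'')
\]
whenever these expressions make sense. We set $\rmd(V) := \rmt_V(\id_V)$. If a closed ribbon graph $T \subset S^3$ has an edge of projective color $V$, cutting this edge gives a graph $T_V$ from $V$ to $V$, and $F'(T) := \rmt_V(F(T_V))$ depends only on $T$.

\subsection{3-Manifold invariants from relative pre-modular categories}\label{S:CGP}

Let $G$ and $Z$ be abelian groups, and let $X = -X$ be a subset of $G$ no finite union of whose translates covers $G$. Elements of $G \smallsetminus X$ are called \emph{generic}. Let $\calC = \bigoplus_{g \in G} \calC_g$ be a pre-modular $G$-category relative to $(Z,X)$ in the sense of \cite{D17}. We need the following parts of this structure. The category $\calC$ is ribbon and $G$-graded, with a non-zero m-trace $\rmt$ and invertible objects $\sigma(\kappa) \in \calC_0$ for $\kappa \in Z$. For generic $g$, the category $\calC_g$ is semisimple, and there is a finite family $\{V_i \mid i \in I_g\}$ such that the objects $V_i \otimes \sigma(\kappa)$ list the simple objects of $\calC_g$ without repetition.

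The \emph{Kirby color} of generic index $g$ is $\Omega_g := \sum_{i \in I_g} \rmd(V_i) \cdot V_i$. Reversing the orientation of a component colored by $\Omega_g$ amounts to coloring it by a Kirby color of index $-g$, so we may choose orientations freely in the definitions below. The \emph{stabilization coefficients} are given by
\begin{equation}\label{E:Delta}
 \sum_{i \in I_g} \rmd(V_i) \lptr_{V_i}\left(\vartheta_{V_i \otimes Y}^{\pm 1}\right) = \Delta_{\pm\Omega} \cdot \id_Y \qquad (Y \in \calC_{-g}).
\end{equation}
Suppose they are non-zero, fix a square root $\calD_\Omega$ of $\Delta_{-\Omega}\Delta_{+\Omega}$, and put $\delta_\Omega := \calD_\Omega/\Delta_{-\Omega}$.

Let $M$ be a closed 3-manifold, and let $T \subset M$ be a $\calC$-colored ribbon graph which is \emph{admissible}, that is, has an edge of projective color $V$. Let $\omega \in H^1(M \smallsetminus T;G)$ send the meridian of each edge to the degree of its color. A surgery link $L = L_1 \cup \ldots \cup L_\ell \subset S^3$ for $M$ is \emph{computable} if $\omega$ takes a generic value $g_j$ on the meridian of each $L_j$. In that case one colors $L_j$ by $\Omega_{g_j}$, and
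\begin{equation}\label{E:CGP}
 \rmN_\calC(M,T,\omega) = \calD_\Omega^{-1-\ell}\, \delta_\Omega^{-\sign(L)}\, F'(L \cup T).
\end{equation}
To reach a computable presentation, one may isotope $T$ in $M$ and perform \emph{projective stabilizations}. Such a stabilization takes place in a ball meeting an edge of projective color $V$. One chooses a simple object $Y$ of generic degree, inserts a coupon colored by a section $V \to Y^* \otimes Y \otimes V$ of $\lev_Y \otimes \id_V$, and joins the two new legs by a $Y$-colored cap. The class $\omega$ is unchanged outside the ball. By \cite[Proposition~3.1]{D17}, the value of \eqref{E:CGP} is independent of all these choices.

The following condition ensures that $\rmN_\calC$ extends to a graded 1+1+1-TQFT.

\begin{definition}[\cite{D17}]\label{D:modular}
 The category $\calC$ is \emph{relative modular} if there is $\zeta \in \C^*$ such that, for all generic $g,h$ and all $i,j \in I_g$,
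 \[
  \rmd(V_i) \sum_{k \in I_h} \rmd(V_k) \lptr_{V_k}\left(Q_{V_k,V_i \otimes V_j^*}\right) =
  \begin{cases}
   \zeta \cdot \lcoev_{V_i} \circ \rev_{V_i} & \text{if } i = j, \\
   0 & \text{if } i \neq j.
  \end{cases}
 \]
\end{definition}

\subsection{3-Manifold invariants from factorizable ribbon Hopf algebras}\label{S:Hennings}

Let $H$ be a finite-dimensional ribbon Hopf algebra with R-matrix $R$ and ribbon element $v$, so that $\vartheta$ is the action of $v^{-1}$. Put $Q := R_{21}R$. Suppose $H$ is \emph{factorizable}, which means that the map $\psi : H^* \to H$, $f \mapsto (f \otimes \id)(Q)$, is bijective. Up to a scalar, $H$ has a unique non-zero \emph{right integral}, that is, a form $\lambda \in H^*$ such that
\[
 \lambda(x_{(1)})\, x_{(2)} = \lambda(x) \cdot 1 \qquad (x \in H).
\]
It takes a non-zero value on every non-zero \emph{cointegral}, that is, on every $z \neq 0$ with $xz = \varepsilon(x)z$ for all $x$. Factorizability implies that $H$ is unimodular and that $\Delta_{\pm\lambda} := \lambda(v^{\mp 1}) \neq 0$. For these facts see \cite{R11,H96}. By \cite[Theorem~1]{BBG21}, there is a unique m-trace $\bar\rmt$ on projective $H$-modules with $\bar\rmt_H(f) = \lambda(pf(1))$. Cyclicity gives, for every idempotent $e \in H$,
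\begin{equation}\label{E:BBG}
 \bar\rmt_{He}(f) = \lambda(pf(e)) \qquad (f \in \End_H(He)).
\end{equation}

Let $T \subset M$ be an admissible ribbon graph colored by $H$-modules, and let $L = L_1 \cup \ldots \cup L_\ell$ be any surgery link for $M$. Cut an edge of $T$ of projective color $V$, and pull an arc of each $L_j$ to the bottom of the diagram. This gives
\begin{equation}\label{E:bottom}
 L \cup T_V = B \circ (\mathrm{cup}^{\otimes \ell} \otimes \id_V),
\end{equation}
where the $j$-th cup belongs to $L_j$ and is oriented like $\rcoev$. The rest of $L_j$ is an arc of $B$. Write $B(W_1,\ldots,W_\ell)$ for the graph obtained by coloring these arcs with modules $W_1,\ldots,W_\ell$. Crossings and extrema act on the arcs through elements of $H$, called beads, which do not depend on the $W_j$. Multiplying the beads along each arc gives an element
\[
 \sum_k x_{k1} \otimes \ldots \otimes x_{k\ell} \otimes f_k \in H^{\otimes \ell} \otimes \End_\C(V)
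\]
such that, for all modules $W_j$ and all $\xi_j \in W_j^*$, $w_j \in W_j$, $u \in V$,
\begin{equation}\label{E:beads}
 F(B(W_1,\ldots,W_\ell))(\xi_1 \otimes w_1 \otimes \ldots \otimes \xi_\ell \otimes w_\ell \otimes u) = \sum_k \prod_{j=1}^\ell \xi_j(x_{kj}w_j) \cdot f_k(u).
\end{equation}
The Hennings--Reshetikhin--Turaev functor $F_\lambda$ of \cite[Proposition~2.5]{DGP18} evaluates the product of the beads on each $L_j$ with the symmetric form $\lambda(p\,\cdot\,)$. Each cup in \eqref{E:bottom} contributes the bead $p^{-1}$, so
\begin{equation}\label{E:Flambda}
 F_\lambda(L \cup T_V) = \sum_k \prod_{j=1}^\ell \lambda(x_{kj}) \cdot f_k \in \End_H(V);
\end{equation}
see also \cite[Section~3]{DGGPR22} for this presentation of $F_\lambda$. Fix a square root $\calD_\lambda$ of $\Delta_{-\lambda}\Delta_{+\lambda}$ and put $\delta_\lambda := \calD_\lambda/\Delta_{-\lambda}$. The renormalized Hennings invariant \cite[Theorem~2.9]{DGP18} is
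\begin{equation}\label{E:Hennings}
 \rmH'(M,T) = \calD_\lambda^{-1-\ell}\, \delta_\lambda^{-\sign(L)}\, \bar\rmt_V(F_\lambda(L \cup T_V)).
\end{equation}
It does not change when $\lambda$, and with it $\bar\rmt$ and $\calD_\lambda$, is multiplied by a non-zero scalar. We are therefore free to choose the normalization of $\lambda$.

\subsection{Main results}

Let $\frakg$ be a simple complex Lie algebra. Let $r \geqslant 3$ be an odd integer, prime to $3$ if $\frakg = \frakg_2$, and let $q = e^{2\pi i/r}$. We write $\calC^H$ for the category of weight modules over the unrolled quantum group, and $\bar\calC$ for the category of modules over the small quantum group; both are recalled in Section~\ref{S:groups}. Forgetting weights defines a functor $\calC^H_0 \to \bar\calC$. We indicate its effect on objects, morphisms and colored graphs by a bar.

\begin{theorem}\label{T:modular}
 The relative pre-modular category $\calC^H$ satisfies Definition~\ref{D:modular}.
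\end{theorem}

\begin{theorem}\label{T:main}
 For each choice of the square root $\calD_\Omega$, there is exactly one choice of the square root $\calD_\lambda$ such that
 \[
  \rmN_{\calC^H}(M,T,0) = \rmH'_{\bar\calC}(M,\bar T)
 \]
 for all closed 3-manifolds $M$ and all admissible $\calC^H_0$-colored ribbon graphs $T \subset M$.
\end{theorem}

In \cite{DGP20}, Theorem~\ref{T:main} is proved when $r$ is prime to the determinant of the Cartan matrix. We do not need this hypothesis. Our proof of Theorem~\ref{T:main} is also independent of Theorem~\ref{T:modular}, so a reader interested only in the comparison can skip Subsection~\ref{S:modular}.

\section{Quantum groups and integrals at odd roots of unity}\label{S:groups}

In this section we derive the integral of the small quantum group from the m-trace of the unrolled one, and we prove Theorem~\ref{T:modular}. Let $U$ be the quantum group with nilpotent root vectors recalled in Appendix~\ref{A:conventions}. It is a Hopf algebra graded by the root lattice $\Lambda_R$, with pivotal element $p = K_{2\rho}^{1-r}$. Since $r$ is prime to the integers $d_i$, we have
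\[
 Z := \Lambda_R \cap r\Lambda_W = \{ \kappa \in \Lambda_R \mid \langle \kappa,\Lambda_R \rangle \subset r\Z \}.
\]
Thus $q^{\langle \cdot,\cdot \rangle}$ is a non-degenerate pairing on the finite group $\Lambda_R/Z$, whose order is odd.

\subsection{Small quantum groups}\label{S:small}

The elements $K_\kappa$ with $\kappa \in Z$ are central in $U$, and the \emph{small quantum group} is
\[
 \bar U := U/(K_\kappa - 1 \mid \kappa \in Z).
\]
Its Cartan subalgebra is the group algebra of $\Lambda_R/Z$. By non-degeneracy of the pairing, this subalgebra has a basis of orthogonal idempotents $e_\mu$, indexed by $\mu \in \Lambda_R/Z$, with $K_\beta e_\mu = q^{\langle \beta,\mu \rangle} e_\mu$. The Hopf algebra $\bar U$ is ribbon \cite{L95,LO17}, with pivotal element $K_{2\rho}$, which is the image of $p$, and with R-matrix
\begin{equation}\label{E:R}
 R = \Big( \sum_{\mu,\nu \in \Lambda_R/Z} q^{\langle \mu,\nu \rangle} e_\mu \otimes e_\nu \Big) \Theta, \qquad \Theta = \sum_a \bfE_a \otimes \bfF_a.
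\end{equation}
Here $\{\bfE_a\}$ and $\{\bfF_a\}$ are bases of $U^+$ and $U^-$, with $\bfE_a$ of weight $\beta_a$ and $\bfF_a$ of weight $-\beta_a$. The next fact is due to Lyubashenko \cite{L95}. We include the standard check, to make it clear that no further condition on $r$ is required.

\begin{lemma}\label{L:factorizable}
 The Hopf algebra $\bar U$ is factorizable.
\end{lemma}

\begin{proof}
 Formula \eqref{E:R} gives
 \[
  Q = \sum_{a,b,\mu,\nu} q^{\langle \mu-\beta_a,\nu+\beta_a \rangle + \langle \mu,\nu \rangle}\, \bfF_a e_\mu \bfE_b \otimes \bfE_a e_\nu \bfF_b.
 \]
 Both $\{\bfF_a e_\mu \bfE_b\}$ and $\{\bfE_a e_\nu \bfF_b\}$ are bases of $\bar U$. The matrix of $Q$ in these bases is block diagonal, with one block for each pair $(a,b)$. Up to rescaling rows and columns, each block is $(q^{2\langle \mu,\nu \rangle})_{\mu,\nu}$, which is invertible because $|\Lambda_R/Z|$ is odd.
\end{proof}

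\subsection{Unrolled quantum groups}\label{S:unrolled}

A weight module over the unrolled quantum group is the same as a finite-dimensional graded $U$-module $V = \bigoplus_{\mu \in \frakh^*} V[\mu]$ such that $K_\beta$ acts on $V[\mu]$ by $q^{\langle \beta,\mu \rangle}$. The additional generators $H_i$ of the unrolled quantum group only record the grading. Morphisms of $\calC^H$ are weight-preserving $U$-linear maps. The duality is given by $p$. The braiding applies $\Theta$, then multiplies $V[\mu] \otimes W[\nu]$ by $q^{\langle \mu,\nu \rangle}$, then exchanges the factors.

Put $G := \frakh^*/\Lambda_R$, and let $\calC^H_g$ consist of the modules with all weights in the coset $g$. For $\kappa \in Z$, let $\sigma(\kappa)$ be the trivial $U$-module placed in weight $\kappa$. Let $X$ be the set of classes $[\xi]$ such that $2\langle \alpha,\xi \rangle \in \Z$ for some positive root $\alpha$. By \cite{GP13}, \cite[Theorem~7.2]{CGP14} and \cite[Theorem~4]{GP18}, these data make $\calC^H$ a pre-modular $G$-category relative to $(Z,X)$. Its m-trace $\rmt$ is normalized so that the simple module of highest weight $(r-1)\rho$, which is projective and has degree $0$, has modified dimension $1$.

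On an object of $\calC^H_0$, the action of $U$ factors through $\bar U$. This gives the forgetful functor $\calC^H_0 \to \bar\calC$. It preserves tensor products and duality morphisms, and by \eqref{E:R} it preserves braidings. Hence a $\calC^H_0$-colored ribbon graph and its image define the same linear map under $F$.

\subsection{Integrals from m-traces}

For $\mu \in \frakh^*$, let $P_\mu \in \calC^H$ be the $U$-module generated by a vector $1_\mu$ of weight $\mu$, subject only to the relations $K_\beta 1_\mu = q^{\langle \beta,\mu \rangle} 1_\mu$. Its dimension is $\dim U^- \cdot \dim U^+$, which does not depend on $\mu$. Evaluation at $1_\mu$ gives
\[
 \Hom_{\calC^H}(P_\mu,V) \cong V[\mu].
\]
So $P_\mu$ is projective, and every projective object of $\calC^H_g$ is a retract of a finite sum of modules $P_\mu$ with $\mu \in g$.

An element $x \in U$ of weight $\beta$ defines a morphism $\hat x : P_{\mu+\beta} \to P_\mu$ by $1_{\mu+\beta} \mapsto x1_\mu$. We define a linear form $\tau_\mu$ on $U$ by setting, for homogeneous $x$,
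\[
 \tau_\mu(px) :=
 \begin{cases}
  \rmt_{P_\mu}(\hat x) & \text{if $x$ has weight $0$}, \\
  0 & \text{otherwise}.
 \end{cases}
\]

\begin{lemma}\label{L:key}
 For all $W \in \calC^H$, $w \in W[\nu]$ and $x \in U$, we have
 \[
  \tau_\mu(x_{(1)})\, x_{(2)}w = \tau_{\mu+\nu}(x)\, w.
 \]
\end{lemma}

\begin{proof}
 Choose a basis $\{w_a\}$ of $W$ with $w_a$ of weight $\nu_a$. Let $\iota_a : P_{\mu+\nu_a} \to P_\mu \otimes W$ send the generator to $1_\mu \otimes w_a$. The sum of the $\iota_a$ is surjective, because
 \[
  y1_\mu \otimes w_a = y_{(1)} \cdot \left(1_\mu \otimes S(y_{(2)})w_a\right) \qquad (y \in U).
 \]
 By dimension, it is an isomorphism $\bigoplus_a P_{\mu+\nu_a} \to P_\mu \otimes W$. Let $\pi_a$ be the components of its inverse.

 After replacing $x$ by $px$, we must show that for all $a,b$ and all homogeneous $x$,
 \begin{equation}\label{E:coefficients}
  \tau_\mu(px_{(1)})\, w^b(px_{(2)}w_a) = \delta_{ab}\, \tau_{\mu+\nu_a}(px).
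 \end{equation}
 Both sides vanish unless $x$ has weight $\nu_b - \nu_a$. If it does, consider the endomorphism $f := \iota_a \circ \hat x \circ \pi_b$ of $P_\mu \otimes W$. By cyclicity, its m-trace is the right-hand side of \eqref{E:coefficients}. On the other hand, $f(1_\mu \otimes w_c) = \delta_{bc}\, x_{(1)}1_\mu \otimes x_{(2)}w_a$, so
 \[
  (\rptr_W f)(1_\mu) = w^b(px_{(2)}w_a)\, x_{(1)}1_\mu.
 \]
 The element $w^b(px_{(2)}w_a)\,x_{(1)}$ has weight $0$. By the partial trace property, the m-trace of $f$ is thus also the left-hand side of \eqref{E:coefficients}.
\end{proof}

From now on, we regard linear forms on $\bar U$ also as linear forms on $U$.

\begin{proposition}\label{P:integral}
 There is a non-zero right integral $\lambda$ of $\bar U$ with the following properties.
 \begin{enumerate}
  \item If $V \in \calC^H_0$ is projective, then so is $\bar V$, and $\rmt_V(f) = \bar\rmt_{\bar V}(\bar f)$ for every endomorphism $f$ of $V$.
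  \item If $g$ is generic and $Y \in \calC^H_{-g}$, then for all $x \in U$ and $y \in Y$,
  \begin{equation}\label{E:slide}
   \sum_{i \in I_g} \rmd(V_i) \tr_{V_i}(p^{-1}x_{(1)})\, x_{(2)}y = \lambda(x)\, y.
  \end{equation}
 \end{enumerate}
\end{proposition}

\begin{proof}
 Lemma~\ref{L:key} with $W = \sigma(\kappa)$ gives $\tau_{\mu+\kappa} = \tau_\mu$ for $\kappa \in Z$. So for every coset $g \in G$ we can form the finite sum $\lambda_g := \sum_{\mu \in g/Z} \tau_\mu$. Summing Lemma~\ref{L:key} over $\mu$ gives
 \begin{equation}\label{E:graded}
  \lambda_g(x_{(1)})\, x_{(2)}w = \lambda_{g+h}(x)\, w \qquad (w \in W,\ W \in \calC^H_h).
 \end{equation}
 We show that $\lambda := \lambda_0$ has the required properties.

 (1) For $\mu \in \Lambda_R$ and $\kappa \in Z$ we have $K_\kappa 1_\mu = 1_\mu$. Hence $\tau_\mu$ descends to $\bar U$, and $1_\mu \mapsto e_\mu$ identifies $\bar P_\mu$ with the projective module $\bar Ue_\mu$. In particular, the regular module $\bar U = \bigoplus_\mu \bar Ue_\mu$ comes from an object of $\calC^H_0$. Taking $g = h = 0$ and $w = 1 \in \bar U$ in \eqref{E:graded} shows that $\lambda$ is a right integral.

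 Every endomorphism of $P_\mu$ is $\hat x$ for some $x$ of weight $0$. For $\mu,\nu \in \Lambda_R$, the idempotent $e_\mu$ fixes $1_\nu$ if $\nu \in \mu + Z$ and kills it otherwise, so
 \[
  \rmt_{P_\mu}(\hat x) = \tau_\mu(px) = \lambda(pxe_\mu).
 \]
 By cyclicity, these values determine $\rmt$ on retracts of sums of the $P_\mu$, that is, on all projective objects of $\calC^H_0$. Since $\rmt$ is non-zero there, $\lambda \neq 0$. By \eqref{E:BBG}, the displayed equality is assertion (1) for $V = P_\mu$. The general case follows by taking sums and retracts.

 (2) Since $\calC^H_g$ is semisimple, the m-trace of an endomorphism $f$ of $P \in \calC^H_g$ is $\sum_V \rmd(V) \tr(f^* \mid \Hom(P,V))$, where $V$ runs over the simple objects $V_i \otimes \sigma(\kappa)$. Take $P = P_\mu$ and $f = \hat x$, with $\mu \in g$ and $x$ of weight $0$. Then $f^*$ is the action of $x$ on $(V_i \otimes \sigma(\kappa))[\mu] = V_i[\mu-\kappa]$. Also $\rmd(V_i \otimes \sigma(\kappa)) = \rmd(V_i)$, because $p$ acts trivially on $\sigma(\kappa)$. Therefore
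 \[
  \lambda_g(px) = \sum_{i \in I_g} \rmd(V_i) \sum_{\mu \in g/Z}\, \sum_{\kappa \in Z} \tr_{V_i[\mu-\kappa]}(x) = \sum_{i \in I_g} \rmd(V_i) \tr_{V_i}(x).
 \]
 The two outer terms vanish when $x$ is homogeneous of non-zero weight, so they agree for all $x \in U$. Now \eqref{E:slide} is \eqref{E:graded} with $h = -g$.
\end{proof}

We use this integral $\lambda$ in the rest of the paper.

\subsection{Relative modularity}\label{S:modular}

Put $z := (\lambda \otimes \id)(Q) \in \bar U$, and let $z_W$ denote its action on a module $W$. The following properties of factorizable Hopf algebras are well known; compare \cite[Lemma~3.6]{DGP18}.

\begin{lemma}\label{L:cointegral}
 We have $xz = zx = \varepsilon(x)z$ for all $x \in \bar U$, and $\zeta := \lambda(z) \neq 0$. For every projective $\bar U$-module $P$, we have $\bar\rmt_P(z_P) = \zeta \dim \Hom_{\bar U}(P,\one)$.
\end{lemma}

\begin{proof}
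 The element $z$ is central, because $z_{\bar U}$ is the value of $F_\lambda$ on a strand encircled by a surgery component, and is thus $\bar U$-linear. Applying $\lambda$ to the first factor of $(\Delta \otimes \id)(Q) = R_{32}Q_{13}R_{23}$ gives
 \[
  1 \otimes z = R_{21}(1 \otimes z)R = Q(1 \otimes z).
 \]
 So $\psi(f)z = f(1)z = \varepsilon(\psi(f))z$ for all $f \in \bar U^*$. As $\psi$ is bijective, $z = \psi(\lambda)$ is a non-zero cointegral, and hence $\zeta \neq 0$. For the last claim we may assume $P = \bar Ue$ with $e$ idempotent. By \eqref{E:BBG}, both sides then equal $\zeta\varepsilon(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:modular}]
 With the notation of Definition~\ref{D:modular}, put
 \[
  W := V_i \otimes V_j^* \in \calC^H_0, \qquad m := \sum_{k \in I_h} \rmd(V_k) \lptr_{V_k}(Q_{V_k,W}).
 \]
 Choose a non-zero $Y \in \calC^H_{-h}$. The hexagon axioms give
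 \[
  Q_{V_k \otimes Y,W} = (\id_{V_k} \otimes c_{W,Y}) \circ (Q_{V_k,W} \otimes \id_Y) \circ (\id_{V_k} \otimes c_{Y,W}).
 \]
 Since $V_k \otimes Y$ and $W$ have degree $0$, the left-hand side is the action of $Q \in \bar U \otimes \bar U$. Applying $\sum_k \rmd(V_k)\lptr_{V_k}$ and using \eqref{E:slide}, we get
 \begin{equation}\label{E:meridian}
  \id_Y \otimes z_W = c_{W,Y} \circ (m \otimes \id_Y) \circ c_{Y,W} = Q_{Y,W} \circ (\id_Y \otimes m).
 \end{equation}

 By Lemma~\ref{L:cointegral}, the map $z_W$ factors through the $U$-coinvariants of $W$ and takes values in its $U$-invariants. These are weight modules of degree $0$ with trivial $U$-action, so they are sums of modules $\sigma(\kappa)$. By duality and Schur's lemma, the spaces $\Hom(W,\sigma(\kappa))$ and $\Hom(\sigma(\kappa),W)$ vanish unless $i = j$ and $\kappa = 0$, and in that case they are spanned by $\rev_{V_i}$ and $\lcoev_{V_i}$.

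 If $i \neq j$, it follows that $z_W = 0$, and $m = 0$ by \eqref{E:meridian}. If $i = j$, then $z_W = b \cdot \lcoev_{V_i} \circ \rev_{V_i}$ for a scalar $b$. As this morphism factors through $\one$, composing $\id_Y \otimes z_W$ with $Q_{Y,W}^{-1}$ leaves it unchanged. So \eqref{E:meridian} gives $m = z_W$. Finally, the partial trace property, Proposition~\ref{P:integral}(1) and Lemma~\ref{L:cointegral} yield
 \[
  b\,\rmd(V_i) = \rmt_W(z_W) = \bar\rmt_{\bar W}(z_W) = \zeta,
 \]
 because the coinvariants of $W$ have dimension $1$.
\end{proof}

\section{Equality of the 3-manifold invariants}

We now apply \eqref{E:slide} to each surgery component. Let $M$ and $T$ be as in Theorem~\ref{T:main}, and let $L = L_1 \cup \ldots \cup L_\ell$ be a surgery link for $M$. Cut $T$ along an edge of projective color $V$, and put $L \cup T_V$ in the position \eqref{E:bottom}. Fix a generic $g \in G$ and a simple object $Y \in \calC^H_{-g}$.

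\subsection{A computable surgery presentation}

Perform $\ell$ projective stabilizations of color $Y$ on the incoming strand of $T_V$, below the cups, and place the $j$-th new cap directly under the $j$-th cup. The new coupons compose to a morphism $s : V \to (Y^* \otimes Y)^{\otimes \ell} \otimes V$ with
\begin{equation}\label{E:section}
 (\lev_Y^{\otimes \ell} \otimes \id_V) \circ s = \id_V.
\end{equation}
Next, slide the $j$-th cap over $L_j$ along the short band which joins it to the $j$-th cup. This is an isotopy in $M$. We call the resulting decoration $(\tilde T,\tilde\omega)$.

After the slides, each $L_j$ is accompanied through $B$ by a parallel $Y$-colored strand. A small loop around this pair of strands can be chosen outside the support of the stabilizations and of the slides, so $\tilde\omega$ vanishes on it. As $Y$ has degree $-g$, the class $\tilde\omega$ takes the value $g$ on the meridian of $L_j$. Thus $L$ is computable, and all its components have color $\Omega_g$.

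\begin{lemma}\label{L:graphs}
 The linear endomorphisms $F(L \cup \tilde T_V)$ and $F_\lambda(L \cup \bar T_{\bar V})$ of $V$ are equal.
\end{lemma}

\begin{proof}
 Color each $L_j$ by $V_{i_j}$, with $i_j \in I_g$. The $j$-th slide doubles the $j$-th arc of $B$, and it replaces the facing cap and cup by
 \[
  C_{i_j} := \id_{Y^*} \otimes \rcoev_{V_{i_j}} \otimes \id_Y : Y^* \otimes Y \to (V_{i_j} \otimes Y)^* \otimes (V_{i_j} \otimes Y).
 \]
 Hence $F(L \cup \tilde T_V) = A \circ s$, where
 \[
  A := \sum_{i_1,\ldots,i_\ell} \prod_{j=1}^\ell \rmd(V_{i_j}) \cdot F\left(B(V_{i_1} \otimes Y,\ldots,V_{i_\ell} \otimes Y)\right) \circ (C_{i_1} \otimes \ldots \otimes C_{i_\ell} \otimes \id_V).
 \]
 All the colors of $B$ in this formula have degree $0$. We can therefore evaluate $B$ by \eqref{E:beads} for the Hopf algebra $\bar U$, with the same beads $x_{kj}$ and maps $f_k$ that compute $F_\lambda(L \cup \bar T_{\bar V})$. Lift the beads to $U$. For $\xi \otimes y \in Y^* \otimes Y$ and $x = x_{kj}$, the $j$-th factor in \eqref{E:beads}, summed over the Kirby color, is
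 \[
  \sum_{i \in I_g} \rmd(V_i) \tr_{V_i}(x_{(1)}p^{-1})\, \xi(x_{(2)}y) = \lambda(x)\, \xi(y)
 \]
 by \eqref{E:slide}. Comparing with \eqref{E:Flambda}, we obtain
 \[
  A = F_\lambda(L \cup \bar T_{\bar V}) \circ (\lev_Y^{\otimes \ell} \otimes \id_V).
 \]
 The lemma now follows from \eqref{E:section}.
\end{proof}

\subsection{Stabilization coefficients}

\begin{lemma}\label{L:Delta}
 We have $\Delta_{\pm\Omega} = \Delta_{\pm\lambda}$. In particular, $\Delta_{\pm\Omega} \neq 0$.
\end{lemma}

\begin{proof}
 Since $V_i \otimes Y$ has degree $0$, the map $\vartheta_{V_i \otimes Y}^{\pm 1}$ is the action of any lift $x \in U$ of $v^{\mp 1}$. By \eqref{E:slide}, the left-hand side of \eqref{E:Delta} is $\lambda(v^{\mp 1}) \cdot \id_Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Lemma~\ref{L:Delta}, we may take $\calD_\lambda = \calD_\Omega$, and then $\delta_\lambda = \delta_\Omega$. Lemma~\ref{L:graphs} and Proposition~\ref{P:integral}(1) give
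\begin{align*}
 \rmN_{\calC^H}(M,T,0) &= \calD_\Omega^{-1-\ell}\, \delta_\Omega^{-\sign(L)}\, \rmt_V\big(F(L \cup \tilde T_V)\big) \\
 &= \calD_\lambda^{-1-\ell}\, \delta_\lambda^{-\sign(L)}\, \bar\rmt_{\bar V}\big(F_\lambda(L \cup \bar T_{\bar V})\big) = \rmH'_{\bar\calC}(M,\bar T).
\end{align*}
The other choice of $\calD_\lambda$ changes the sign of $\rmH'_{\bar\calC}$ on $S^3$. With that choice, the equality fails for an unknot colored by a projective object of $\calC^H_0$ of modified dimension $1$. \qed

\appendix

\section{Conventions for quantum groups}\label{A:conventions}

Let $\frakh$ be a Cartan subalgebra of $\frakg$, with simple roots $\alpha_1,\ldots,\alpha_n$, Cartan matrix $(a_{ij})$, root lattice $\Lambda_R$ and weight lattice $\Lambda_W$. Let $\rho$ be half the sum of the positive roots. The invariant form on $\frakh^*$ is given by $\langle \alpha_i,\alpha_j \rangle = d_i a_{ij}$, where $d_i \in \{1,2,3\}$ and $d_i = 1$ for short roots. For $t \in \C$ we write $q^t = e^{2\pi it/r}$.

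The algebra $U$ has generators $E_i$, $F_i$ and $K_\beta$, for $1 \leqslant i \leqslant n$ and $\beta \in \Lambda_R$. Its relations are
\begin{gather*}
 K_0 = 1, \qquad K_\beta K_{\beta'} = K_{\beta+\beta'}, \qquad [E_i,F_j] = \delta_{ij}\, \frac{K_{\alpha_i} - K_{-\alpha_i}}{q^{d_i} - q^{-d_i}}, \\
 K_\beta E_i = q^{\langle \beta,\alpha_i \rangle} E_i K_\beta, \qquad K_\beta F_i = q^{-\langle \beta,\alpha_i \rangle} F_i K_\beta,
\end{gather*}
the quantum Serre relations, and $E_\alpha^r = F_\alpha^r = 0$ for the Lusztig root vectors of all positive roots $\alpha$. The $K_\beta$ are grouplike, and
\[
 \Delta(E_i) = E_i \otimes K_{\alpha_i} + 1 \otimes E_i, \qquad \Delta(F_i) = F_i \otimes 1 + K_{-\alpha_i} \otimes F_i.
\]
The generators $E_i$, $F_i$ and $K_\beta$ have weights $\alpha_i$, $-\alpha_i$ and $0$. They generate subalgebras $U^+$, $U^-$ and $U^0 = \C[\Lambda_R]$ respectively.

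We use two standard facts, for which see \cite{L90,GP13}. First, multiplication identifies both $U^- \otimes U^0 \otimes U^+$ and $U^+ \otimes U^0 \otimes U^-$ with $U$, and the ordered monomials in root vectors with exponents less than $r$ form bases of $U^\pm$. Second, the quasi-R-matrix $\Theta$ is the sum, with non-zero coefficients, of the tensor products of matching monomials. Absorbing these coefficients into the basis of $U^-$ gives the expression for $\Theta$ in \eqref{E:R}.

\end{document}
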